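# Short proofs and two corrections for the characterizations of 1- and 2-semiregular rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bennis and Couchot stated two theorems characterizing the commutative rings over which every finitely presented module is 1-periodic, respectively 2-periodic. We show by explicit examples that one implication in each theorem is false. We prove all the remaining implications from textbook facts, and determine exactly what is missing from the two false ones.

## 1. Known results and new results

Rings are commutative with identity, $P$ denotes a maximal ideal, and f.g. and f.p. mean finitely generated and finitely presented.

A module $M$ is *$n$-periodic* if there is an exact sequence
$$0\to M\to F_n\to\cdots\to F_1\to M\to 0$$
with all $F_i$ projective. It is *F-periodic* if there is such a sequence with $n=1$ and $F_1$ flat. A ring is *$n$-semiregular* if all its f.p. modules are $n$-periodic.

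A *valuation ring* is a ring whose ideals form a chain, and $R$ is *arithmetical* if every $R_P$ is a valuation ring. A ring is *semiregular* if every module embeds in a flat module. By Matlis [M, Proposition 4.1], this is equivalent to being coherent with $\operatorname{ann}\operatorname{ann}I=I$ for all f.g. ideals $I$. We use the notion only in this second form.

### The statements of Bennis and Couchot

The paper [BC] has two main theorems, and I know of no proofs other than those offered there. Its Theorem 2.1 asserts that the following are equivalent.

- **(A1)** $R$ is 1-semiregular.
- **(A2)** Every f.p. cyclic module is 1-periodic.
- **(A3)** $R$ is coherent, and each $PR_P$ is zero or simple.
- **(A4)** $R$ is Bézout, every prime is maximal, and for each $a\in R$ there are idempotents $e_1,e_2$ with $R/Ra\cong Re_1\oplus Re_2/Rae_2$ and $Re_2\cap\operatorname{ann}a=Rae_2$.
- **(A5)** $R$ is coherent and arithmetical, and $I^2$ is pure for every ideal $I$.
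- **(A6)** Every cyclic module is F-periodic.

Its Theorem 4.1 asserts that the following are equivalent.

- **(B1)** $R$ is 2-semiregular.
- **(B2)** Every f.p. cyclic module is 2-periodic.
- **(B3)** (a) $R$ is arithmetical and semiregular. (b) For each $r\in R$, the ideal $\operatorname{ann}r$ is generated by two elements, and whenever $\operatorname{ann}r=Ra+Rb$ there are $u,v\in R$ and $s,t\in\operatorname{ann}r$ with $av=bu$, $su=a(1+t)$ and $sv=b(1+t)$.

### What is proved here

Neither theorem can be proved exactly as stated, because **(A1)⇒(A6) and (B3)⇒(B1) are false**. The following two theorems settle every implication among the conditions in each list.

**Theorem A.**

1. Conditions (A1)–(A5) are equivalent to each other and to

   **(A6′)** every f.p. cyclic module is F-periodic.
2. Let $N$ be the nilradical of $R$. Then (A6) holds if and only if (A1) holds and the module $N$ embeds in $R/N$.
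3. Some ring satisfies (A1) but not (A6).

**Theorem B.**

1. Conditions (B1) and (B2) are equivalent to each other and to

   **(B3′)** $R$ is semiregular, and $I\otimes_R\operatorname{ann}I$ is cyclic for every f.g. ideal $I$.
2. Condition (B3) holds if and only if $R$ is arithmetical and semiregular and $I\otimes_R\operatorname{ann}I$ is cyclic for every *principal* ideal $I$. Condition (B3′) implies (B3), and the converse holds for Bézout rings.
3. Some ring satisfies (B3) but not (B2).

Sections 2 and 3 prove the two characterizations. Sections 4 and 5 deal with the false implications.

The proof of (A1)–(A5) in [BC] relies on Couchot's theorem that zero-dimensional arithmetical rings are elementary divisor rings. We replace this by Gaussian elimination and a partition into idempotents.

For period 2, [BC] uses a lemma on changing flat resolutions, a Fitting ideal computation, a splitting lemma, and the theorem that f.p. modules over arithmetical rings are summands of sums of cyclically presented modules. We use none of these. Necessity comes from Schanuel's lemma, and sufficiency comes from lifting one isomorphism of Tor modules.

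### Tools

We use localization, Tor, and the lemmas of Nakayama and Schanuel. We also use the following basic facts about coherence [G, Chapter 2].

- A ring is coherent if annihilators of elements and intersections of two f.g. ideals are f.g. (Chase's criterion).
- Over a coherent ring, f.p. modules are closed under kernels and Tor, and they have f.g. annihilators.

Finally, every matrix over a valuation ring is equivalent to a diagonal matrix. Indeed, pivot on an entry dividing all the others, and repeat.

## 2. Period 1: proof of Theorem A(1)

The implications (A1)⇒(A2)⇒(A6′) are trivial.

**(A6′)⇒(A3).** Let $I$ be a f.g. ideal, and let $0\to R/I\to F\to R/I\to0$ be exact with $F$ flat. Then $F$ is f.p., hence projective. Schanuel's lemma gives $I\oplus F\cong R/I\oplus R$, so $I$ is f.p. Thus $R$ is coherent.

The hypothesis localizes, so assume that $R$ is local and $0\ne I\subseteq P$. The nonzero free module $F$ has two generators, one of them killed by $I$. Any two generators of $R^2$ form a basis, so $F\cong R$. Every surjection $R\to R/I$ has kernel $I$. Hence $I\cong R/I$, and $\operatorname{ann}I=I$. For $a,b\in P$ with $a\neq0$, this gives
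$$b\in Ra+Rb=\operatorname{ann}(Ra+Rb)\subseteq\operatorname{ann}a=Ra.$$
So $P$ is zero or simple.

**(A3)⇔(A5).** An ideal is pure exactly when its localization at each $P$ is $0$ or $R_P$. So all squares of ideals are pure exactly when $P^2R_P=0$ for all $P$. This holds under either condition. Then $PR_P$ is a vector space over $R/P$, and its subspaces form a chain exactly when it is zero or simple.

**(A3)⇒(A1) and (A4).** Since $P^2R_P=0$ for all $P$, every prime is maximal. For $s\in R$ we have $Rs^2=Rs^4$, as this holds locally. If $s^2=cs^4$, then $e=cs^2$ is idempotent and $R[1/s]=Re$. We claim:

> $(*)$ For every matrix over $R$ there is a decomposition $R=R_1\times\dots\times R_m$ such that, over each $R_i$, the matrix is equivalent to a diagonal matrix whose diagonal entries $d$ satisfy $d=0$, $d=1$, or $\operatorname{ann}_{R_i}d=R_id$.

Such a diagonalization exists over each $R_P$. By coherence, it amounts to finitely many equations between elements and between f.g. ideals. It therefore holds over some $R[1/s]=Re$ with $e\notin P$. Finitely many of these idempotents, say $f_1,\dots,f_m$, generate the unit ideal. The orthogonal idempotents $f_i\prod_{j<i}(1-f_j)$ have sum $1$ and give $(*)$. We discard zero factors.

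Apply $(*)$ to a presentation matrix. Every f.p. module is then a direct sum of modules $R_i$ and modules $R_i/R_id$ with $\operatorname{ann}_{R_i}d=R_id$. The exact sequences
$$0\to R_i\to R_i^2\to R_i\to0,\qquad 0\to R_i/R_id\xrightarrow{\,d\,}R_i\to R_i/R_id\to0 \tag{1}$$
prove (A1).

Applying $(*)$ to a row $(a\ \ b)$ shows that $R$ is Bézout. Finally, apply it to the matrix $(a)$. Let $e_1$ be the sum of the identities of the factors where $a=0$. Let $e_2$ be the corresponding sum for the factors where $a$ generates its own annihilator. These idempotents satisfy (A4).

**(A4)⇒(A2).** A f.p. cyclic module has the form $R/Ra\cong Re_1\oplus Re_2/Rae_2$. Both summands are 1-periodic, as in (1). ∎

## 3. Period 2: proof of Theorem B(1) and B(2)

Let $I$ be a f.g. ideal and put $J=\operatorname{ann}I$. Choose an exact sequence $0\to L\to R^n\to I\to0$. The functor
$$H(X)=\{x\in X: Ix=0\}/JX$$
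commutes with direct sums and kills $R$, so it kills all projective modules. Since $JI=0$, we have $JR^n\subseteq L$. Therefore
$$H(R/I)=R/(I+J),\qquad H(L)=JR^n/JL\cong I\otimes J. \tag{2}$$

The implication (B1)⇒(B2) is trivial.

### (B2)⇒(B3′)

If $R/I$ is 2-periodic, Schanuel's lemma gives $L\oplus Q\cong R/I\oplus Q'$ with $Q,Q'$ projective. Applying $H$ and using (2) shows that $I\otimes J$ is cyclic.

For semiregularity we repeat the short argument of [BC, Proposition 1.1]. Since $R/I$ embeds in a free module, $I=\operatorname{ann}I'$ for a f.g. ideal $I'$. Hence $\operatorname{ann}\operatorname{ann}I=I$. The same holds for $I'$, so $\operatorname{ann}I=I'$ is f.g. Consequently $I_1\cap I_2=\operatorname{ann}(I_1'+I_2')$ is f.g. for any f.g. ideals $I_1,I_2$, and $R$ is coherent.

### (B3′)⇒(B1)

**Local structure.** Write $V=R_P$ and $k=R/P$. If $I$ is f.g. and $I_P\neq V$, then $J_P\ne0$, because $\operatorname{ann}J_P=I_P$. Hence $J\otimes k\neq0$. As $I\otimes J$ is cyclic, $\dim_k(I\otimes k)\le1$, so $I_P$ is principal. Thus $V$ is a local Bézout ring, that is, a valuation ring.

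For a nonzero nonunit $r\in V$ we have $\operatorname{ann}r=Vs$ and $\operatorname{ann}s=Vr$, with $s$ a nonzero nonunit. This gives an exact sequence
$$E_r:\qquad 0\to V/Vr\xrightarrow{\,s\,}V\xrightarrow{\,r\,}V\to V/Vr\to0 .$$
In particular $\operatorname{Tor}_2(k,V/Vr)=k$. Also, for nonzero nonunits $a,r\in V$,
$$\operatorname{Tor}_1(V/Va,V/Vr)=(Va\cap Vr)/Var\quad\text{is nonzero and cyclic.} \tag{3}$$

Now let $M$ be a f.p. $R$-module. Choose an exact sequence
$$E:\qquad 0\to K\to F_1\to F_0\to M\to0$$
with $F_0,F_1$ f.g. free. By diagonalization, $E_P$ is the direct sum of finitely many sequences $E_{r_i}$ and an exact sequence of free modules. Order them so that $Vr_1\subseteq Vr_2\subseteq\cdots$. Then
$$K_P=W\oplus(\text{free}),\qquad M_P=W\oplus(\text{free}),\qquad W=\bigoplus_iV/Vr_i .$$
We shall find one map $\theta:K\to M$ whose component $W\to W$ is bijective at every $P$.

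Take the f.g. ideal $I=\operatorname{ann}\operatorname{Tor}_1(M,M)$, with $J$ and $L$ as above, and put
$$T=\operatorname{Tor}_1(R/I,-).$$
If $W\neq0$, then $I_P$ contains $r_1\neq0$, and $I_P$ is proper by (3). So, again by (3), every $T(V/Vr_i)$ is nonzero and cyclic.

**Step 1: an isomorphism $T(K)\cong T(M)$.** By (2), a generator of $I\otimes J$ is represented by an element $\omega\in L$ killed by $I$. The map $R/I\to L$, $1\mapsto\omega$, induces an isomorphism on $\operatorname{Tor}_1(-,X)$ for every module $X$. We check this locally.

If $I_P$ is $0$ or $V$, both modules are free at $P$. Otherwise $L_P=J_P\oplus V^{n-1}$, where $J_P\cong V/I_P$. The first component of $\omega$ generates $H(L)_P=J_P/J_P^2$, and hence generates $J_P$. So the component $V/I_P\to J_P$ of our map is bijective, as required.

Dimension shifting now gives an isomorphism
$$\eta:\ T(K)\cong\operatorname{Tor}_3(R/I,M)\cong\operatorname{Tor}_1(L,M)\cong T(M).$$
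With $I$ and $\omega$ fixed, $\eta$ is defined and natural for all four-term exact sequences with flat middle terms. It therefore respects localization and direct sums.

**Step 2: lifting $\eta$.** On the summand $E_{r_i}$ of $E_P$, the map $\eta$ is an automorphism of the nonzero cyclic module $T(V/Vr_i)$. So it is multiplication by a unit $u_i\in V$. Hence $\eta_P$ is induced by the map $K_P\to M_P$ that is $u=\operatorname{diag}(u_i)$ on $W$ and zero on the free summand.

Thus $\eta$ lies locally in the image of
$$\operatorname{Hom}(K,M)\to\operatorname{Hom}(T(K),T(M)).$$
Both Hom modules commute with localization, since $K$ and $T(K)$ are f.p. Therefore $\eta=T(\theta)$ for some $\theta:K\to M$.

Write the component $W\to W$ of $\theta_P$ as $u+\delta$. Then $T(\delta)=0$, so no entry $\delta_{ij}:V/Vr_j\to V/Vr_i$ is an isomorphism. Consequently $\delta_{ij}$ can be multiplication by a unit only if $Vr_j\subsetneq Vr_i$, which forces $j<i$. Modulo $P$, the matrix $u+\delta$ is therefore triangular with nonzero diagonal entries. By Nakayama, $u+\delta$ is a surjective endomorphism of the f.g. module $W$, so it is bijective. In particular, $\operatorname{Tor}_i(k,\theta)$ is bijective for all $i\geq1$ and all $P$.

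**Step 3: the pushout.** Pushing $E$ out along $\theta$ gives exact sequences
$$0\to M\to G\to F_0\to M\to0,\qquad 0\to K\to F_1\oplus M\to G\to0 .$$
The second shows that $G$ is f.p. and that $\operatorname{Tor}_2(k,G)=0$ for all $P$. So the diagonal decomposition of $G_P$ has no summand $V/Vr$ with $r$ a nonzero nonunit. Thus $G$ is locally free, hence projective, and $M$ is 2-periodic. ∎

### Proof of Theorem B(2)

Let $R$ be coherent, $r\in R$ and $J=\operatorname{ann}r$. Then $Rr\otimes J\cong J/J^2$. We show that (B3)(b) holds for $r$ exactly when $J/J^2$ is cyclic.

If (b) holds, then $a=su-at$ and $b=sv-bt$, so $J=Rs+J^2$.

Conversely, suppose that $J=Rs+J^2$. Nakayama's lemma gives $w\in1+J$ with $wJ\subseteq Rs$. Hence $J=Rs+R(w-1)$. If $J=Ra+Rb$, write $wa=su_0$ and $wb=sv_0$. Then $u=wu_0$, $v=wv_0$ and $t=w^2-1$ satisfy (b).

This proves the stated form of (B3). We saw above that (B3′) makes $R$ arithmetical, so (B3′) implies (B3). The converse is immediate when all f.g. ideals are principal. ∎

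## 4. Condition (A6)

### Proof of Theorem A(2)

Assume (A6). By Theorem A(1), $R$ is 1-semiregular and $N^2=0$. Take an exact sequence $0\to R/N\to F\to R/N\to0$ with $F$ flat, and let $f\in F$ lift $1$. Then $x\mapsto xf$ maps $N$ into the submodule $R/N$. If $xf=0$, flatness gives $f\in(\operatorname{ann}x)F$. Hence $\operatorname{ann}x+N=R$, and $x=0$. So $N$ embeds in $R/N$.

Conversely, assume (A1) and let $\varphi:N\to R/N$ be injective. Let $I$ be any ideal. Let $U$ be the directed union of the ideals $Re$, where $e$ is idempotent and $eN\subseteq I$. Then $U\cap N\subseteq I$.

For $x\in I\cap N$, statement $(*)$ gives an idempotent $e$ with $x=ex$ and $eN\subseteq Re\cap\operatorname{ann}x=Rx$. So $\varphi(x)=e\varphi(x)$ lies in $(U+N)/N$. We obtain a map
$$\psi:\ I\cap N\xrightarrow{\ \varphi\ }(U+N)/N\cong U/(U\cap N)\to R/I .$$
Each $I_P$ is $0$, $N_P$ or $R_P$. It follows that $I=I^2+(I\cap N)$ and $I^2\cap N=I(I\cap N)$. As $\psi$ kills $I(I\cap N)$, it extends to $I$ by zero on $I^2$.

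Push $0\to I\to R\to R/I\to0$ out along $\psi$ to obtain $0\to R/I\to F\to R/I\to0$. If $I_P$ is $0$ or $R_P$, then $F_P$ is free. Otherwise $I_P=N_P\ne0$, and $\psi_P=\varphi_P$ is an injection between simple modules. It is then bijective, so $F_P\cong R_P$. Thus $F$ is flat. ∎

### Proof of Theorem A(3)

The idea is that an open subset of a Boolean space can have nonzero sheaf cohomology (compare Wiegand [W]). The verification below is direct.

Let $\Lambda$ be uncountable. Let $B$ be the ring of functions $\mathbb F_3^\Lambda\to\mathbb F_3$ that depend on only finitely many of the coordinates $x_i$. Let $B_+$ and $B_-$ consist of the even and the odd functions, with respect to $p\mapsto-p$. Put
$$R=B_+\oplus B_-\tau\ \subseteq\ B[\tau]/(\tau^2).$$
Then $N=B_-\tau$ and $R/N=B_+$.

**$R$ is 1-semiregular.** For finite $S\subseteq\Lambda$, let $R_S$ be the subring defined using only the coordinates in $S$. It is a product with one factor for each orbit $\{p,-p\}\subseteq\mathbb F_3^S$.

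- For $p=0$ the factor is $\mathbb F_3$.
- For $p\ne0$ it is the ring of dual numbers $\mathbb F_3[y\tau]$, where $y(\pm p)=\pm1$ and $y=0$ elsewhere on $\mathbb F_3^S$. Its identity is $e=y^2$.

So $R_S$ satisfies (A3). For a factor of the second kind, $eR=eB_+\oplus eB_+y\tau$ is free over $\mathbb F_3[y\tau]$. Hence $R$ is flat over $R_S$. Every f.p. $R$-module is extended from some $R_S$, and flat base change preserves 1-periodicity. This proves (A1).

**$N$ does not embed in $R/N$.** Let $\varphi:B_-\to B_+$ be $B_+$-linear, and put $f_i=\varphi(x_i)$.

There are $i\neq j$ such that $f_i$ is independent of $x_j$ and $f_j$ is independent of $x_i$. To find them, fix a countably infinite $\Lambda_0\subseteq\Lambda$. Choose $j\notin\Lambda_0$ such that no $f_i$ with $i\in\Lambda_0$ depends on $x_j$. Then choose $i\in\Lambda_0$ such that $f_j$ does not depend on $x_i$.

Applying $\varphi$ to $(x_ix_j)x_j=x_j^2x_i$ gives $x_ix_jf_j=x_j^2f_i$. Set all other coordinates to zero, and write points as $(x_i,x_j)$. This identity, the two independences, and the evenness of $f_i$ give
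$$f_i(1,1)=f_j(1,1)=f_j(-1,1)=-f_i(-1,1)=-f_i(-1,-1)=-f_i(1,1).$$
So $f_i(1,1)=0$. The odd function $(1-f_i^2)x_i$ is therefore nonzero, while its image under $\varphi$ is $f_i-f_i^3=0$. Thus $\varphi$ is not injective, and (A6) fails by Theorem A(2). ∎

The faulty step in [BC] is Proposition 2.1, which asserts that a coherent distributive module over a von Neumann regular ring is isomorphic to an ideal. The $B_+$-module $B_-$ is a counterexample.

## 5. Condition (B3): proof of Theorem B(3)

We obstruct cyclicity by a winding number. The use of topology to bound numbers of generators is in the spirit of Swan [S].

Let $\Delta\subseteq\mathbb C$ be the closed unit disc. Put $X=\{1,2,\dots\}\times\Delta$, and let $\partial X$ be the union of the boundary circles. Define functions $z(n,\zeta)=\zeta$ and $\varepsilon(n,\zeta)=1/n$. Write $f=O(g)$ if $|f|\le c|g|$ for a constant $c$, and $f\asymp g$ if also $g=O(f)$.

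Let $C$ be the ring of bounded continuous functions $X\to\mathbb C$. Define
$$D=\{f\in C:\ f=\alpha+\beta\varepsilon z+O(\varepsilon^2)\text{ on }\partial X\text{ for some }\alpha,\beta\in\mathbb C\},\qquad R=D/\varepsilon^2C .$$
The map $\lambda:D\to\mathbb C[w]/(w^2)$, $f\mapsto\alpha+\beta w$, is a surjective ring homomorphism.

A bounded continuous function $g$ on $\partial X$ extends to $X$ by $\tilde g(n,\zeta)=|\zeta|\,g(n,\zeta/|\zeta|)$, with value $0$ at $\zeta=0$. In particular, if $\lambda(f)=0$, then $f$ is congruent modulo $\varepsilon^2C$ to a function vanishing on $\partial X$.

### The f.g. ideals of $R$

Call a positive function $\rho\in C$ a *gauge* if $\varepsilon^2=O(\rho)$ and if $\rho\asymp\varepsilon^k$ on $\partial X$ for some $k\in\{0,1,2\}$. Let $I_\rho$ be the ideal $\{g\in D:g=O(\rho)\}/\varepsilon^2C$ of $R$.

**Lemma.** *For $f_1,\dots,f_m\in D$, the function $\rho=\varepsilon^2+\sum|f_i|$ is a gauge, and $\sum Rf_i=I_\rho$. Up to $\asymp$, every gauge has this form.*

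*Proof.* Let $(w^k)$, with $k\in\{0,1,2\}$, be the ideal generated by the $\lambda(f_i)$. Then $\rho\asymp\varepsilon^k$ on $\partial X$. For large $n$ this follows from the boundary expansions, and for the finitely many other circles it follows from compactness.

Clearly $\sum Rf_i\subseteq I_\rho$. Conversely, let $g\in D$ be $O(\rho)$. Then $\lambda(g)\in(w^k)$. After subtracting a $D$-combination of the $f_i$ and an element of $\varepsilon^2C$, we may assume that $g=0$ on $\partial X$. With $q=\varepsilon^4+\sum|f_i|^2\asymp\rho^2$, we have
$$g=\sum_i\frac{g\bar f_i}{q}\,f_i+\frac{g\varepsilon^2}{q}\,\varepsilon^2 .$$
The coefficients are bounded, continuous and zero on $\partial X$, so they lie in $D$. Hence the class of $g$ lies in $\sum Rf_i$.

Now let $\rho$ be any gauge, with exponent $k$, and let $g$ be the restriction of $\varepsilon^k/\rho$ to $\partial X$. Multiplying $\rho$ by $1-|z|+\tilde g\asymp1$, we may assume that $\rho=\varepsilon^k$ on $\partial X$. Then $f_1=\rho z^k$ and $f_2=\rho(1-|z|)$ lie in $D$, and $\varepsilon^2+|f_1|+|f_2|\asymp\rho$. ∎

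### $R$ satisfies (B3)

By the lemma, the f.g. ideals are exactly the $I_\rho$, and
$$I_\rho+I_\sigma=I_{\max(\rho,\sigma)},\qquad I_\rho\cap I_\sigma=I_{\min(\rho,\sigma)},\qquad \operatorname{ann}I_\rho=I_{\varepsilon^2/\rho}.$$
So $R$ is semiregular, and its f.g. ideals form a distributive lattice.

Distributivity makes $R$ arithmetical by the usual argument (compare [J]). Given $a,b\in R$, we have $a\in(Ra\cap Rb)+(Ra\cap R(a-b))$. Write $a=c+x(a-b)$ accordingly. Then $xb\in Ra$ and $(1-x)a\in Rb$, and in each $R_P$ one of $x,1-x$ is a unit.

By Theorem B(2), it remains to show that $J/J^2$ is cyclic when $J=\operatorname{ann}r$. Represent $r$ by an element of $D$, chosen to vanish on $\partial X$ if $\lambda(r)=0$. Put
$$s=\frac{\varepsilon^2r}{|r|^2+\varepsilon^4},\qquad t=\frac{\varepsilon^4}{|r|^2+\varepsilon^4}.$$
These functions are bounded and continuous. They lie in $D$, because with $\lambda(r)=\alpha+\beta w$ their values on $\partial X$ are as follows.

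| Case | $s$ | $t$ |
|---|---|---|
| $\alpha\neq0$ | $O(\varepsilon^2)$ | $O(\varepsilon^2)$ |
| $\alpha=0,\ \beta\ne0$ | $\bar\beta^{-1}\varepsilon z+O(\varepsilon^2)$ | $O(\varepsilon^2)$ |
| $\alpha=\beta=0$ | $0$ | $1$ |

Since $|s|^2+t^2=t$, we have
$$|s|+t\asymp\sqrt t\asymp\frac{\varepsilon^2}{|r|+\varepsilon^2}.$$
The lemma therefore gives $J=Rs+Rt$. It also gives $t-t^2\in Rs$, because $t-t^2=|s|^2=O(s)$. Hence $J=Rs+J^2$, and (B3) holds.

### $R$ does not satisfy (B2)

Let $I=I_\varepsilon$. It is generated by $\varepsilon z$ and $\varepsilon(1-|z|)$, and $\operatorname{ann}I=I$. There is a well-defined $R$-linear map
$$\mu:I\otimes_RI\to C/\varepsilon C,\qquad f\otimes g\mapsto fg/\varepsilon^2 .$$
Every element of its image is represented by a function equal to $\gamma z^2+O(\varepsilon)$ on $\partial X$, for some $\gamma\in\mathbb C$.

Suppose that $I\otimes I$ is cyclic, and let such a function $h$ represent a generator of the image of $\mu$. The image contains $z^2$ and $(1-|z|)^2$, so both lie in $hC+\varepsilon C$. Since $|z|^2+(1-|z|)^2\geq\frac12$, we get $1=O(|h|+\varepsilon)$. Thus there is $c>0$ with $|h(n,\cdot)|\ge c$ on $\Delta$ for all large $n$.

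It follows that $\gamma\neq0$. So for large $n$, the function $h(n,\cdot)$ has winding number $2$ on the unit circle. But it has no zero on the disc, so its winding number is $0$. This is a contradiction.

Thus $I\otimes\operatorname{ann}I$ is not cyclic. By (2) and Schanuel's lemma, the f.p. cyclic module $R/I$ is not 2-periodic. ∎

The faulty step in [BC] is the passage from a 2-periodic module $U\oplus V$ to its summand $U$ in the proof of Theorem 4.1. Lemma 4.3 there requires the embedding of $U\oplus V$ in the projective term to respect a given decomposition, and this hypothesis is not verified.
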